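\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[Reduction to the supersingular case]{The Tate conjecture over finite fields reduces to the supersingular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a projective variety over $\overline{\FF}_p$ supersingular in degree~$2i$ if all its cohomology classes of that degree are Tate classes. We prove that the Tate conjecture over finite fields, in its strong form and in all codimensions, is equivalent to its supersingular case, provided singular varieties are admitted. For divisors it is enough to admit normal threefolds with one singular point. In particular, the Birch and Swinnerton-Dyer conjecture over global function fields is equivalent to the equality $\rho=b_2$ for such threefolds that are supersingular in degree~$2$. The proofs realise the space of Tate classes on an arbitrary smooth projective variety as a full cohomology group of another projective variety.
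\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fu and Moonen~\cite{FM} prove the Tate conjecture for Gushel--Mukai fourfolds and sixfolds in characteristic $p\geq 5$. Their argument, like that of Madapusi Pera for K3 surfaces~\cite{MP}, needs the cohomology to be of K3 type. Thus it depends heavily on the classes that are \emph{not} Tate classes. The same is true of the other main source of known cases, abelian varieties, for which the conjecture over finite fields has been announced in all codimensions~\cite{OAI}.

At the opposite extreme are the varieties for which every class is a Tate class. The model statement here is Artin's conjecture~\cite{Artin} that a supersingular K3 surface has $\rho=b_2$, proven by Maulik~\cite{Maulik}, Charles~\cite{Charles} and Madapusi Pera. The purpose of this paper is to show that this extreme case, formulated for varieties that may be singular, contains the whole Tate conjecture. The part of the cohomology that is not of Tate type can always be removed by a geometric construction.

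We work over $k=\overline{\FF}_p$. A variety is a reduced separated $k$-scheme of finite type, possibly reducible. We fix $\ell\neq p$, write $H^j(Y)=H^j_{\text{\'et}}(Y,\Ql)$, and denote by $\Tate^i(Y)\subset H^{2i}(Y)$ the space of Tate classes. A projective variety $Y$ is \emph{supersingular in degree~$2i$} if $\Tate^i(Y)=H^{2i}(Y)$. A class in $H^{2i}(Y)$ is \emph{numerically trivial} if it has degree zero on every closed subvariety of dimension~$i$. Our first result is the following.

\begin{theorem}\label{thm:A}
Let $X$ be a connected smooth projective variety over~$k$, and let $1\leq i\leq\dim X$. There exist a projective variety $Y\subset\PP^r$ and a morphism $\iota\colon X\to Y$ with the following properties.
\begin{enumerate}
\item The map $H^j(\PP^r)\to H^j(Y)$ is an isomorphism for $j<2i$.
\item The map $\iota^*\colon H^{2i}(Y)\to H^{2i}(X)$ is injective with image $\Tate^i(X)$. In particular, $Y$ is supersingular in degree~$2i$.
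\item A class $\eta\in H^{2i}(Y)$ is numerically trivial if and only if $\iota^*\eta$ is.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:A}
The following assertions are equivalent.
\begin{enumerate}
\item The strong Tate conjecture \textup{(}see~\ref{ss:strong}\textup{)} holds for all smooth projective varieties over~$k$.
\item If a projective variety $Y$ over~$k$ is supersingular in degree~$2i$, the homology group $H^{2i}(Y)^\vee$ is spanned by classes of algebraic cycles.
\end{enumerate}
\end{corollary}

\subsection{}
For divisors we can control both the dimension and the singularities. We write $\rho$ for the rank of the N\'eron--Severi group of line bundles.

\begin{theorem}\label{thm:B}
Let $X$ be a connected smooth projective surface over~$k$ with $b_1(X)=0$. There exists a normal projective threefold~$Y$, smooth outside one point and supersingular in degree~$2$, such that
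\[
b_2(Y)-\rho(Y)=\dim\Tate^1(X)-\rho(X).
\]
\end{theorem}

\begin{corollary}\label{cor:B}
The following assertions are equivalent.
\begin{enumerate}
\item The Tate conjecture for divisors holds for all smooth projective varieties over finite fields of characteristic~$p$.
\item For every projective variety $Y$ over~$k$, the space $\Tate^1(Y)$ is spanned by Chern classes of line bundles.
\item Every normal projective threefold over~$k$ that is smooth outside one point and supersingular in degree~$2$ satisfies $\rho=b_2$.
\end{enumerate}
\end{corollary}

It is known that (1) is equivalent to the Tate conjecture for divisors over all finitely generated fields of characteristic~$p$ (see \cite{Ambrosi}, \cite{Kahn}), and to the Birch and Swinnerton-Dyer conjecture for all abelian varieties over global fields of characteristic~$p$ (see \cite{TateBourbaki}, \cite{KT}). So both are equivalent to~(3).

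\subsection{}
The idea of the proofs is as follows. Let $F$ be the Frobenius endomorphism of a model of~$X$ over~$\FF_q$. The correspondence $F-q^i$ is not effective, but it becomes so after adding a multiple of a correspondence that factors through projective space. It then defines a morphism between two symmetric powers of~$X$. We show that this morphism can be made injective. In low degrees the cohomology of a large symmetric power is a free algebra, so the Riemann hypothesis shows that the morphism is an isomorphism on cohomology below degree~$2i$. In degree~$2i$ its kernel consists of Tate classes. Attaching a projective space along the image gives the variety~$Y$ of Theorem~\ref{thm:A}. This is done in Sections~\ref{sec:sym} and~\ref{sec:A}.

For Theorem~\ref{thm:B}, which is proven in Section~\ref{sec:B}, we use a Hilbert scheme in place of the symmetric power. We contract the image to a point and cut down by hypersurfaces through that point.

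\subsection{}
The closest earlier results are the reduction of the Tate conjecture for divisors to surfaces, due to de Jong and Morrow~\cite{Morrow}, and Yuan's further reduction to surfaces with $H^1(\cO)=0$ in~\cite{Yuan}. We use both in Corollary~\ref{cor:B}. These reductions simplify the geometry but put no restriction on the eigenvalues of Frobenius in degree~$2$. The Tate conjecture for the homology of singular varieties was formulated by Jannsen~\cite{Jannsen}, and a Lefschetz $(1,1)$ theorem for normal complex varieties is due to Biswas and Srinivas~\cite{BiSr}. The geometric devices that we combine are classical: viewing correspondences as maps to symmetric powers (as in~\cite{SV}), negating a cycle by taking a residual intersection, and making a subvariety contractible by blowing up a hypersurface section of it.

\subsection{}
These are reduction theorems, and they do not prove any new case of the Tate conjecture. Moreover, the singularities are essential to the construction. We do not know whether the supersingular case for \emph{smooth} varieties implies the general conjecture.

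\section{Basics on Tate classes}

\subsection{}
We fix an isomorphism $\Ql(1)\cong\Ql$ over~$k$ and omit Tate twists. A model over~$\FF_q$ of a projective variety~$Y$ gives a $k$-linear Frobenius endomorphism $F\colon Y\to Y$. A class $\xi\in H^{2i}(Y)$ is a \emph{Tate class} if $(F^a)^*\xi=q^{ai}\xi$ for some $a\geq1$. This notion is independent of the model and is preserved under pullback. After enlarging~$\FF_q$ we have $\Tate^i(Y)=\Ker(F^*-q^i)$.

By the projection formula, numerically trivial classes are also preserved under pullback. If $f$ is a surjective morphism of projective varieties and $f^*\xi$ is numerically trivial, then so is~$\xi$, because every subvariety of the target is the image of a subvariety of the same dimension.

\subsection{}\label{ss:strong}
Let $X$ be connected, smooth and projective of dimension~$n$. By the \emph{strong Tate conjecture} for~$X$ we mean the assertion that, for all~$i$, the space $\Tate^i(X)$ is spanned by cycle classes and the pairing $\Tate^i(X)\times\Tate^{n-i}(X)\to\Ql$ is perfect. For equivalent formulations, such as the one in terms of poles of zeta functions, see \cite[\S2]{Tate}.

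\begin{lemma}\label{lem:strong}
The strong Tate conjecture holds for~$X$ if and only if every numerically trivial Tate class on~$X$ is zero.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it holds, and let $A^j\subset\Tate^j(X)$ be the span of the cycle classes. Then $\Tate^i(X)$ injects into the dual of~$A^{n-i}$, so
\[
\dim\Tate^i(X)\leq\dim A^{n-i}\leq\dim\Tate^{n-i}(X).
\]
Exchanging $i$ and $n-i$, we see that these are equalities. This gives both parts of the conjecture.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $Y$ be a projective variety and $Y_0\to Y$ a surjective morphism with $Y_0$ smooth and projective. Then $\Tate^i(Y)\to\Tate^i(Y_0)$ is injective.
\end{lemma}

\begin{proof}
By de Jong's theorem~\cite{dJ}, which also shows that such a $Y_0$ always exists, we can extend $Y_0\to Y$ to a proper hypercovering~$Y_\bullet$ with smooth projective terms. By cohomological descent, the kernel of $H^{2i}(Y)\to H^{2i}(Y_0)$ is an iterated extension of subquotients of the groups $H^{2i-a}(Y_a)$ with $1\leq a\leq 2i$. By Deligne's theorem~\cite{Deligne} these have weights less than~$2i$, so the kernel contains no nonzero Tate class.
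\end{proof}

\subsection{}\label{ss:N}
For a projective variety~$Y$, let $N(Y)\subset\Tate^1(Y)$ be the $\Ql$-span of the Chern classes of line bundles. A numerically trivial line bundle has a power that is algebraically equivalent to zero \cite[XIII, 4.6]{SGA6}. Since degrees of line bundles on curves are integers, it follows that $\dim N(Y)=\rho(Y)$ and that $N(Y)$ contains no nonzero numerically trivial class. If $Y$ is smooth then $\Pic^0(Y)$ is a torsion group, because $k=\overline{\FF}_p$; hence $\Pic(Y)\otimes\Ql\cong N(Y)$.

\begin{proposition}\label{prop:descent}
Let $f\colon Y_0\to Y$ be as in Lemma~\textup{\ref{lem:weights}}, and let $\xi\in\Tate^1(Y)$. If $f^*\xi\in N(Y_0)$ then $\xi\in N(Y)$.
\end{proposition}

\begin{proof}
Take $Y_\bullet$ as above, with face maps $d_0,d_1\colon Y_1\to Y_0$. Since $d_0^*f^*\xi=d_1^*f^*\xi$, the class $f^*\xi$ lies in
\[
\Ker\bigl(d_0^*-d_1^*\colon\Pic(Y_0)\to\Pic(Y_1)\bigr)\otimes\Ql .
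\]
Let $L$ be a line bundle on~$Y_0$ with an isomorphism $\varphi\colon d_0^*L\to d_1^*L$. The failure of the cocycle condition for~$\varphi$ is a unit on~$Y_2$. It is locally constant with values in~$k^*$, hence of finite order. So a tensor power of $(L,\varphi)$ is a descent datum.

Bhatt and Scholze prove that vector bundles on perfect schemes form a stack for the $v$-topology, in which proper surjections are coverings \cite[Theorem~4.1]{BS}. Our descent datum therefore gives a line bundle on the perfection of~$Y$. The Picard group of the perfection of a variety is obtained from that of the variety by inverting~$p$. Hence some positive power of~$L$ comes from~$Y$.

It follows that $f^*\xi=f^*\xi'$ for some $\xi'\in N(Y)$, and $\xi=\xi'$ by Lemma~\ref{lem:weights}.
\end{proof}

\section{Frobenius and symmetric powers}\label{sec:sym}

\subsection{}
Let $X$ be connected, smooth and projective of dimension $n\geq1$. Write $X^{(m)}=X^m/\mathfrak{S}_m$. Its $k$-points are the effective zero-cycles of degree~$m$ on~$X$. Because we use rational coefficients, the cohomology of a quotient by a finite group is the space of invariants, even if $p$ divides the order of the group. For $\eta\in H^j(X)$ we may therefore define $\mu_m(\eta)\in H^j(X^{(m)})$ as the class whose pullback to~$X^m$ is $\sum_a \mathrm{pr}_a^*\eta$. If $\eta$ is numerically trivial, so is~$\mu_m(\eta)$.

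The next lemma is well known; compare~\cite{Macdonald}.

\begin{lemma}\label{lem:stable}
Let $\Sym(H^{>0}(X))$ be the free graded-commutative algebra on the cohomology of~$X$ in positive degrees. The algebra homomorphism
\[
\Sym\bigl(H^{>0}(X)\bigr)\to H^\bullet(X^{(m)})
\]
defined by~$\mu_m$ is bijective in degrees at most~$m$.
\end{lemma}

\begin{proof}
Filter $H^\bullet(X^{(m)})=(H^\bullet(X)^{\otimes m})^{\mathfrak{S}_m}$ by the number of tensor factors of positive degree. For $s\leq m$, symmetrisation identifies the $s$th graded piece with $\Sym^s(H^{>0}(X))$. The leading term of $\mu_m(\eta_1)\cdots\mu_m(\eta_s)$ is the symmetrisation of $\eta_1\otimes\cdots\otimes\eta_s\otimes1\otimes\cdots\otimes1$, up to a nonzero factor that depends only on $s$ and~$m$. In degrees at most~$m$ only products with $s\leq m$ occur, so in these degrees the map is bijective on graded pieces.
\end{proof}

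\subsection{}\label{ss:tau}
Choose a finite separable morphism $\pi\colon X\to\PP^n$. Let $d$ be its degree and $h\in H^2(X)$ the pullback of the hyperplane class. Let $\tilde X$ be the normalisation of~$\PP^n$ in a Galois closure of $k(X)/k(\PP^n)$, with group~$G$. Then $\PP^n=\tilde X/G$ and $X=\tilde X/G_1$ for a subgroup~$G_1$. Let
\[
g_1,\ldots,g_d\colon\tilde X\to X
\]
be the morphisms over~$\PP^n$, with $g_1$ the quotient map. The group $G$ permutes them, and $G_1$ fixes~$g_1$.

Fix $i$ with $1\leq i\leq n$. Choose $\FF_q$ so large that all these data are defined over~$\FF_q$ and that $\Tate^i(X)=\Ker(F^*-q^i)$.

For $\eta\in H^\bullet(X)$ the class $\sum_a g_a^*\eta$ is $G$-invariant. Hence there is a unique class $\tau(\eta)\in\pi^*H^\bullet(\PP^n)$ with
\[
g_1^*\tau(\eta)=\sum_{a=1}^d g_a^*\eta .
\]
The operator $\tau$ commutes with~$F^*$ and is multiplication by~$d$ on $\pi^*H^\bullet(\PP^n)$. This gives an $F^*$-stable decomposition
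\begin{equation}\label{eq:dec}
H^\bullet(X)=\pi^*H^\bullet(\PP^n)\oplus\Ker(\tau).
\end{equation}
For $\eta\in H^{2i}(X)$, computing degrees on~$\tilde X$ gives $\deg(\tau(\eta)h^{n-i})=d\cdot\deg(\eta h^{n-i})$. So in degree~$2i$ the kernel of~$\tau$ is the orthogonal complement of~$h^{n-i}$. Put
\[
\Tate^i(X)_0=\bigl\{\xi\in\Tate^i(X)\bigm|\deg(\xi h^{n-i})=0\bigr\}.
\]

\subsection{}
Let $m=2i$. Choose an integer $b>2m(q^i+1)$ and put $c=1+bd-q^i$. Consider the morphism $\tilde X\to X^c$ whose components are $F\circ g_1$ (once), $g_1$ (repeated $b-q^i$ times), and each of $g_2,\ldots,g_d$ (repeated $b$ times). Its composition with $X^c\to X^{(c)}$ is $G_1$-invariant, so it descends to a morphism $\psi\colon X\to X^{(c)}$. Addition of cycles gives
\[
\Psi\colon X^{(m)}\to X^{(mc)},\qquad x_1+\cdots+x_m\mapsto\psi(x_1)+\cdots+\psi(x_m).
\]

\begin{proposition}\label{prop:Psi}
\begin{enumerate}
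\item The morphism $\Psi$ is a universal homeomorphism onto its image.
\item The map $\Psi^*$ is bijective on $H^j$ for $j<2i$.
\item The kernel of $\Psi^*$ on $H^{2i}$ is $\mu_{mc}\bigl(\Tate^i(X)_0\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $x\in X(k)$ let $\sigma(x)=\sum_a g_a(\tilde x)$, where $\tilde x$ is any point with $g_1(\tilde x)=x$. Extend $\sigma$ and $F$ linearly to zero-cycles. Then
\[
\Psi(z)=F(z)-q^iz+b\,\sigma(z).
\]
Suppose $\Psi(z)=\Psi(z')$ and put $w=z-z'$. Write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a zero-cycle. As $F$ permutes~$X(k)$, we have
\[
b\,\|\sigma(w)\|=\|F(w)-q^iw\|\leq(q^i+1)\,\|w\|\leq 2m(q^i+1)<b .
\]
Hence $\sigma(w)=0$ and $F(w)=q^iw$. This gives $\|w\|=q^i\|w\|$, so $w=0$. Thus the proper morphism~$\Psi$ is injective on $k$-points, which proves~(1).

(2) and (3). Pulling back to $\tilde X^m$, we find that
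\[
\Psi^*\mu_{mc}(\eta)=\mu_m\bigl(e(\eta)\bigr),\qquad\text{where }e=F^*-q^i+b\tau .
\]
By Lemma~\ref{lem:stable}, in degrees at most~$2i$ the map $\Psi^*$ is identified with the endomorphism $\Sym(e)$ of $\Sym(H^{>0}(X))$.

The operator $e$ respects~\eqref{eq:dec}. It multiplies $h^s$ by the positive integer $q^s-q^i+bd$, and it equals $F^*-q^i$ on $\Ker(\tau)$. For $j<2i$ the eigenvalues of~$F^*$ on $H^j(X)$ have absolute value $q^{j/2}<q^i$ by~\cite{Deligne}, so $e$ is bijective on~$H^j(X)$. This proves~(2).

The degree~$2i$ part of $\Sym(H^{>0}(X))$ is the direct sum of $H^{2i}(X)$ and the span of the products of generators of lower degree. The map $\Sym(e)$ preserves both summands and is bijective on the second. On the first, its kernel is $\Ker(\tau)\cap\Ker(F^*-q^i)=\Tate^i(X)_0$.
\end{proof}

\section{Reduction to the supersingular case}\label{sec:A}

We keep the notation of the previous section.

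\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
Let $W=X^{(mc)}$ and let $D\subset W$ be the image of~$\Psi$. By Proposition~\ref{prop:Psi} and the long exact sequence of the pair $(W,D)$,
\begin{equation}\label{eq:rel}
H^j_c(W\setminus D)=0\quad(j<2i),\qquad
H^{2i}_c(W\setminus D)\xrightarrow{\ \sim\ }\mu_{mc}\bigl(\Tate^i(X)_0\bigr).
\end{equation}

Embed $W\subset\PP^r$ by the complete linear system of a very ample line bundle~$L$ such that $\cI_D\otimes L$ is globally generated. Then the linear span~$P$ of~$D$ satisfies $P\cap W=D$. Note that $\dim P\geq\dim D=mn\geq2i$. We define
\[
Y=W\cup P\subset\PP^r .
\]
Fix $x_0\in X(k)$, and let $\iota\colon X\to W\subset Y$ be the finite morphism $x\mapsto x+(mc-1)x_0$.

We have $Y\setminus P=W\setminus D$. The restriction $H^\bullet(Y)\to H^\bullet(P)$ is surjective, since $H^\bullet(\PP^r)\to H^\bullet(P)$ is. For $j\leq2i$ we therefore obtain
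\[
H^j(Y)=H^j(\PP^r)\oplus H^j_c(W\setminus D).
\]
Together with \eqref{eq:rel}, this proves~(1).

Since $\iota^*\mu_{mc}(\xi)=\xi$ for $\xi$ of positive degree, $\iota^*$ maps $H^{2i}_c(W\setminus D)$ isomorphically onto the hyperplane $\Tate^i(X)_0$ of $\Tate^i(X)$. It maps $H^{2i}(\PP^r)$ onto the line spanned by the $i$th power of an ample class, which is not contained in this hyperplane. As $\iota^*$ commutes with a power of Frobenius, this proves~(2).

For (3), only one implication needs an argument. Suppose $\xi=\iota^*\eta$ is numerically trivial. Then $\xi\in\Tate^i(X)_0$, so $\eta$ lies in the summand $H^{2i}_c(W\setminus D)$. Hence $\eta|_P=0$, and $\eta|_W=\mu_{mc}(\xi)$ is numerically trivial. Every irreducible subvariety of~$Y$ lies in $P$ or in~$W$, so $\eta$ is numerically trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:A}}]
The group $H^{2i}(Y)^\vee$ is spanned by algebraic cycles if and only if $H^{2i}(Y)$ contains no nonzero numerically trivial class.

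Assume (1), and let $Y$ be supersingular in degree~$2i$. A numerically trivial class in $H^{2i}(Y)$ pulls back to a numerically trivial Tate class on a smooth projective cover of~$Y$. It is zero by Lemmas~\ref{lem:strong} and~\ref{lem:weights}.

Conversely, (2) and Theorem~\ref{thm:A} imply that a smooth projective variety carries no nonzero numerically trivial Tate class of positive degree. In degree~$0$ this is obvious. Now apply Lemma~\ref{lem:strong}.
\end{proof}

\section{Divisors and threefolds with one singular point}\label{sec:B}

\subsection{}
In this section $X$ is a connected smooth projective surface with $H^1(X)=0$. Let $T\subset H^2(X)$ be the space of numerically trivial classes. Then $H^2(X)=N(X)\oplus T$, and this decomposition is stable under Frobenius. Choose $\FF_q$ such that $\Tate^1(X)=\Ker(F^*-q)$, and put
\[
M=\Ker\bigl(F^*-q\colon T\to T\bigr).
\]
Thus $\dim M=\dim\Tate^1(X)-\rho(X)$.

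\begin{proposition}\label{prop:pair}
There exist a connected smooth projective variety~$V$ of dimension at least~$4$ and a connected smooth closed surface $Z\subset V$ with $H^1(Z)=0$, together with decompositions
\[
H^2(V)=N(V)\oplus T,\qquad H^2(Z)=N(Z)\oplus T
\]
that are compatible with a power of Frobenius, such that the summands~$T$ consist of numerically trivial classes and restriction from $V$ to~$Z$ induces $F^*-q$ on~$T$.
\end{proposition}

\begin{proof}
Embed $X$ in a projective space by the square of a very ample line bundle, and let $d$ be its degree. Choose $x_0\in X(k)$ with $F(x_0)\neq x_0$. By Bertini's theorem, applied on the blow-up of~$x_0$, we can successively choose linear subspaces $\Lambda_1,\ldots,\Lambda_q$ of codimension~$2$ through~$x_0$ with the following properties: each meets $X$ transversally, none contains~$F(x_0)$, and the sets $(\Lambda_a\cap X)\setminus\{x_0\}$ are pairwise disjoint. Projection from a hyperplane of~$\Lambda_a$ that misses~$X$ gives a finite flat morphism $\pi_a\colon X\to\PP^2$ which is \'etale over~$\pi_a(x_0)$.

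Put $c=1+q(d-1)$. For $x$ in an open neighbourhood~$U$ of~$x_0$, the cycle
\[
F(x)+\sum_{a=1}^q\bigl(\pi_a^{-1}(\pi_a(x))-x\bigr)
\]
consists of $c$ distinct points, and these points form a finite \'etale cover of~$U$. We obtain a morphism from~$U$ to the Hilbert scheme~$X^{[c]}$, which is connected, smooth and projective by~\cite{Fogarty}. After blowing up points over $X\setminus U$, giving $\beta\colon Z\to X$, it extends to a morphism $\psi\colon Z\to X^{[c]}$. We have $H^1(Z)=0$ and $H^2(Z)=N(Z)\oplus\beta^*T$.

For $\eta\in H^2(X)$, let $\mu(\eta)$ be the pullback of~$\mu_c(\eta)$ under the Hilbert--Chow morphism. The open subset of reduced subschemes in~$X^{[c]}$ is the quotient by~$\mathfrak{S}_c$ of the complement of the diagonals in~$X^c$. These have codimension~$2$, so by purity and the vanishing of~$H^1(X)$, its second cohomology group is $H^2(X^c)^{\mathfrak{S}_c}\cong H^2(X)$. The kernel of restriction to a dense open subset is spanned by divisor classes. It follows that
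\[
H^2(X^{[c]})=N(X^{[c]})\oplus\mu(T).
\]
Here $\mu$ is injective, and the sum is direct by~\ref{ss:N}.

Let $\eta\in T$. Then $\pi_{a*}\eta=0$, since $\eta$ is orthogonal to the pullback of a line. On~$U$ we therefore have
\[
\psi^*\mu(\eta)=F^*\eta+\sum_{a=1}^q\bigl(\pi_a^*\pi_{a*}\eta-\eta\bigr)=(F^*-q)\eta .
\]
So $\psi^*\mu(\eta)-\beta^*(F^*-q)\eta$ lies in~$N(Z)$. It is numerically trivial, hence zero by~\ref{ss:N}.

Finally, choose an embedding $Z\subset\PP^s$, and use it together with~$\psi$ to embed $Z$ in $V=X^{[c]}\times\PP^s$.
\end{proof}

The next result has nothing to do with Frobenius.

\begin{proposition}\label{prop:contract}
Let $V$ be a connected smooth projective variety of dimension at least~$4$, and let $Z\subset V$ be a connected smooth closed surface with $H^1(Z)=0$. There exist a smooth curve $B\subset Z$ and morphisms of projective varieties
\[
\tilde V=\Bl_BV\xrightarrow{\ g\ }\bar Y\xleftarrow{\ \nu\ }Y
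\]
with the following properties.
\begin{enumerate}
\item The morphism $g$ is surjective, and $g^*$ identifies $H^2(\bar Y)$ with the kernel of $H^2(\tilde V)\to H^2(\tilde Z)$, where $\tilde Z\cong Z$ is the strict transform of~$Z$.
\item The variety $Y$ is a normal threefold that is smooth outside one point, and $\nu^*\colon H^2(\bar Y)\to H^2(Y)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $A$ be very ample on~$V$, and take $t\geq2$ such that $\cI_Z\otimes A^{t-1}$ is globally generated. A basis $f_1,\ldots,f_r$ of $H^0(V,\cI_Z\otimes A^t)$ then defines a closed embedding $\Bl_ZV\subset\PP^{r-1}$. Choose $f_0\in H^0(V,A^t)$ that cuts out a smooth curve~$B$ on~$Z$. The sections $f_0,\ldots,f_r$ generate $\cI_B\otimes A^t$, so they give a closed embedding $\tilde V\subset V\times\PP^r$. Let $g\colon\tilde V\to\bar Y\subset\PP^r$ be the second projection, with image~$\bar Y$.

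Let $o=(1:0:\cdots:0)$. Near a point of~$B$ there are local parameters in which $Z=\{u_1=\cdots=u_e=0\}$ and $f_0=u_0$. In these coordinates one sees that $g^{-1}(o)=\tilde Z$. Projection from~$o$ maps a dense open subset of $\bar Y\setminus\{o\}$ into $\Bl_ZV$, and hence maps all of it into $\Bl_ZV$. This gives a morphism $\bar Y\setminus\{o\}\to V$ whose graph is inverse to~$g$. Thus
\[
\tilde V\setminus\tilde Z\xrightarrow{\ \sim\ }\bar Y\setminus\{o\},
\]
and $H^2(\bar Y)=H^2_c(\tilde V\setminus\tilde Z)$. Since $H^1(\tilde Z)=0$, this is the kernel of $H^2(\tilde V)\to H^2(\tilde Z)$.

(2) The quadrics through~$o$ define an embedding of $\PP^r\setminus\{o\}$. Cutting successively with general such quadrics and using Bertini's theorem, we obtain irreducible varieties
\[
\bar Y=Y_{\dim V}\supset\cdots\supset Y_4\supset Y_3\ni o,\qquad \dim Y_j=j,
\]
that are smooth outside~$o$. The complement $Y_j\setminus Y_{j-1}$ is smooth and affine of dimension $j\geq4$. By Artin vanishing and Poincar\'e duality, it has no compactly supported cohomology in degrees at most~$3$. Hence $H^2(\bar Y)\cong H^2(Y_3)$. Let $Y$ be the normalisation of~$Y_3$. Both $H^2(Y_3)$ and $H^2(Y)$ are equal to $H^2_c(Y_3\setminus\{o\})$, so $\nu^*$ is an isomorphism.

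It remains to see that only one point of~$Y$ lies over~$o$. By excellence, it suffices to show that the completed local ring of~$Y_j$ at~$o$ has irreducible spectrum for each~$j$. For $\bar Y$ this holds because $\tilde V$ is normal and $g^{-1}(o)$ is connected. Suppose it holds for~$Y_j$, with $j\geq4$. Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} says that a hypersurface in an irreducible complete local scheme of dimension at least~$3$ has connected punctured spectrum. So the punctured spectrum of the completed local ring of~$Y_{j-1}$ is connected. It is also regular, hence irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
Apply Proposition~\ref{prop:contract} to the pair $Z\subset V$ of Proposition~\ref{prop:pair}. Blowing up adds only divisor classes in degree~$2$, so $H^2(\tilde V)=N(\tilde V)\oplus T$. Restriction to~$\tilde Z$ maps $N(\tilde V)$ to~$N(\tilde Z)$ and is $F^*-q$ on~$T$. Therefore
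\[
H^2(Y)\cong H^2(\bar Y)\cong K\oplus M,\qquad K=\Ker\bigl(N(\tilde V)\to N(\tilde Z)\bigr).
\]
These isomorphisms commute with a power of Frobenius, so $\bar Y$ and~$Y$ are supersingular in degree~$2$.

By Proposition~\ref{prop:descent}, applied to~$g$, the summand $K$ is contained in~$N(\bar Y)$ and hence in~$N(Y)$. The classes in~$M$ are numerically trivial on~$\tilde V$, hence on~$\bar Y$ and on~$Y$. So $M\cap N(Y)=0$ by~\ref{ss:N}. We conclude that $N(Y)=K$ and $b_2(Y)-\rho(Y)=\dim M$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:B}}]
The implication $(1)\Rightarrow(2)$ follows from Proposition~\ref{prop:descent}, and $(2)\Rightarrow(3)$ is immediate.

Assume (3). By Theorem~\ref{thm:B}, we have $\Tate^1(X)=N(X)$ for every smooth projective surface~$X$ over~$k$ with $b_1(X)=0$, and in particular whenever $H^1(X,\cO_X)=0$. Taking Galois invariants gives the Tate conjecture for divisors for every model of such a surface over a finite field. Yuan proves that, over a given finite field, the conjecture for all surfaces with $H^1(\cO)=0$ implies it for all surfaces \cite[Theorem~1.6]{Yuan}. By the theorem of de Jong and Morrow~\cite{Morrow}, the conjecture for all surfaces implies it for all smooth projective varieties. This proves~(1).
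\end{proof}

\end{document}
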